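\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tho}{Theorem}[section]
\newtheorem{pro}[tho]{Proposition}
\newtheorem{lem}[tho]{Lemma}
\newtheorem{cor}[tho]{Corollary}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\w}{\mathfrak w}\newcommand{\z}{\mathfrak z}\newcommand{\q}{\mathfrak q}
\newcommand{\ia}{\mathfrak a}\newcommand{\e}{\varepsilon}\newcommand{\vs}{\varsigma}
\newcommand{\OO}{\mathcal O}\newcommand{\NN}{\mathcal N}\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\WF}{WF}\DeclareMathOperator{\sr}{sr}
\newcommand{\num}[1]{\medskip\refstepcounter{subsection}\noindent\textbf{\thesubsection. #1}\ }
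\newcommand{\partie}[1]{\bigskip\begin{center}\large\bf #1\end{center}}

\title{Admissibility, the character formula and the Plancherel measure for almost algebraic groups over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an almost algebraic group over a $p$-adic field. We give a necessary and sufficient condition, in terms of coadjoint orbits and wave front sets, for an irreducible unitary representation of $G$ to be admissible. Near each semisimple element we compute the characters of all these representations on one and the same neighbourhood, and we obtain the Plancherel formula. The group need not be solvable, connected or unimodular, and $p=2$ is allowed.

\medskip\noindent{\bf R\'esum\'e.} Pour un groupe presque alg\'ebrique $p$-adique quelconque, nous caract\'erisons les repr\'esentations unitaires irr\'eductibles admissibles, calculons leurs caract\`eres sur des voisinages qui n'en d\'ependent pas, et obtenons la formule de Plancherel.

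\medskip\noindent{\it Keywords:} orbit method, admissible representation, wave front set, metaplectic group, method of descent, Plancherel measure.
\end{abstract}

\section{Introduction}

This paper studies the characters of an arbitrary linear algebraic group over a $p$-adic field by the orbit method of Kirillov and Duflo. We determine which irreducible unitary representations have a character, we compute these characters near each semisimple element, and we derive the Plancherel formula.

The closest earlier work is Maktouf's paper \cite{Ma}. It gives a character formula, on neighbourhoods independent of the representation, for almost connected solvable groups when $p\ne2$ and the orbit is closed. It also gives the Plancherel formula when the group is moreover unimodular. The same author had treated groups with cocompact radical on neighbourhoods depending on the representation (see the introduction of \cite{Ma}). The model for these formulas is the real case \cite{DHV,Bo,KT}. Bekka and Echterhoff \cite{BE} have characterised the groups all of whose irreducible unitary representations are admissible. We know of no earlier necessary and sufficient condition for an individual representation of a general $p$-adic algebraic group.

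Let $k$ be a finite extension of $\mathbb Q_p$, and let $(G,F,\mathbf G)$ be any almost algebraic group over $k$, with Lie algebra $\g$. Duflo \cite{Du} parametrises $\widehat G$ by conjugacy classes of pairs $(g,\tau)$. Here $g\in\g^*$ is of unipotent type, and $\tau$ is a genuine irreducible unitary representation of a metaplectic double cover $\tilde R$ of a reductive factor $R$ of $G(g)$. The representation $\pi_{g,\tau}$ is induced from a subgroup $P$ with reductive factor $R$. Each $\lambda\in\rr^*$ determines a coadjoint orbit $\OO_{g,\lambda}$, and $\OO_{g,0}=G.g$. For an invariant set $\Omega\subset\rr^*$ we put $\OO_{g,\Omega}=\bigcup_{\lambda\in\Omega}\OO_{g,\lambda}$. The set $\Sigma_g=\OO_{g,\rr^*}$ is fibred over $G/P$. All this is recalled in Section~\ref{cells}.

Let $\NN\subset\rr^*$ be the nilpotent cone. The wave front set $\WF(\tau)\subset\NN$ is the closure of the union of the orbits occurring in the local character expansion of $\tau$.

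\begin{tho}\label{A}
The representation $\pi_{g,\tau}$ is admissible if and only if $\OO_{g,\WF(\tau)}$ is closed in $\g^*$.
\end{tho}

If $\tau$ is finite-dimensional, in particular if $\g$ is solvable, the condition says that $G.g$ is closed. Its sufficiency in that case is due to Maktouf (see \cite[\S6]{Ma}). In general, closedness of $G.g$ is not enough: in Section~\ref{example} one closed orbit carries both admissible and non-admissible representations.

Let $s\in G$ be semisimple, with centraliser $G(s)$. Let $\g(s)_\e$ be the set of elements of $\g(s)$ whose eigenvalues have modulus at most $\e$. The character of an admissible representation $\pi$ defines by descent a generalised function $\theta_{\pi,s}(Y)=\Theta_\pi(s\exp Y)$ on $\g(s)_\e$.

\begin{tho}\label{B}
There is $\e>0$, depending only on $G$ and $s$, such that the following holds for every admissible $\pi=\pi_{g,\tau}$.

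i) On $\g(s)_\e$, formula \eqref{main} expresses $\theta_{\pi,s}$ in terms of the character of $\tau$ near the conjugates of $s$ in $R$.

ii) There are finitely many $G(s)$-orbits $o_j\subset\Sigma_g\cap\g(s)^*$ and constants $c_j$ such that, for every test density $\beta$ on $\g(s)_\e$,
\begin{equation}\label{orb}
\theta_{\pi,s}(\beta)=\sum_jc_j\int_{o_j(C)}\widehat\beta\,d\mu_{o_j}
\end{equation}
as soon as the compact open set $C\subset G/P$ is large enough. Here $\mu_{o_j}$ is the Liouville measure and $o_j(C)$ is the part of $o_j$ lying over $C$.

iii) If $\OO_{g,\NN}$ is closed, the integrals over the whole orbits $o_j$ converge absolutely, and \eqref{orb} holds with $o_j$ in place of $o_j(C)$.
\end{tho}

When $\NN=\{0\}$, for instance when $\g$ is solvable, the hypothesis of iii) is automatic by Theorem~\ref{A}. When $R/F$ is abelian we recover the formula of \cite{Ma}, now for every $p$ (Corollary~\ref{solv}). For non-abelian $R$ the characters of $\tilde R$ are an input, as they must be, since $G$ may be reductive. If $\pi$ is admissible and $\OO_{g,\NN}$ is not closed, we do not know whether the $o_j$ can be chosen so that each integral converges without truncation.

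For the Plancherel formula put $\Delta(x)=|\det\Ad x|^{-1}$. When $\Delta$ is trivial on $P$, it acts by multiplication on the space of $\pi_{g,\tau}$. Disintegrating Lebesgue measure on $\g^*$ along the sets $\Sigma_g$ gives a measure $\sigma$ on the orbits of unipotent type and, for almost every $g$, a Haar measure on $R$ (Proposition~\ref{disint}). Let $d_g\tau$ be the corresponding Plancherel measure on the genuine dual of $\tilde R$.

\begin{tho}\label{C}
Let $\varphi\in C_c^\infty(G)$, and let $dx$ be the left Haar measure matching the chosen Lebesgue measure. For almost all $g$ and $\tau$, the operator below is defined and of trace class, and
\[
\varphi(1)=\int\!\!\int\Tr\big(\Delta^{1/2}\,\pi_{g,\tau}(\varphi\,dx)\,\Delta^{1/2}\big)\,d_g\tau\,d\sigma(g).
\]
\end{tho}

We regard this last result as an application. The reduction of Plancherel measures to little groups goes back to Kleppner and Lipsman \cite{KL} and was developed for algebraic groups by Duflo \cite{Du,Du2}. The operator $\Delta$ is the one provided by the theory of Duflo and Moore \cite{DM}.

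Theorem~\ref{B} rests on a descent formula for induced characters and on a calculation for the Heisenberg group that is valid for all $p$. The main point for Theorem~\ref{A} is that the spectrum of $\tau$ under a compact open subgroup comes within a bounded distance of every point of $\WF(\tau)$. We obtain this by keeping track of signs in Howe's proof of his finiteness theorem \cite{Ho1}.

\section{Notations and generalities}

\num{}Fix a non-trivial character $\vs$ of $k$ and a uniformiser $\varpi$. If $L$ is a lattice or a subspace of a vector space $V$, put $L^\perp=\{\ell\in V^*:\vs(\ell(L))=1\}$. The Haar probability measure of a compact group $L$ is written $e_L$.

A test density is a compactly supported locally constant density, and a generalised function is a linear form on test densities. For a test density $\beta$ on $V$ and a distribution $D$ on $V^*$, we put $\widehat\beta(\ell)=\int\vs(\ell(X))\,\beta(dX)$ and $\widehat D(\beta)=D(\widehat\beta)$. If $V'\subset V$ is a subspace, a Haar measure on $V/V'$ allows us to restrict $\beta$ to $V'$. With $dt$ the dual measure,
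\begin{equation}\label{res}
\widehat{\beta|_{V'}}(\ell|_{V'})=\int_{V'^\perp}\widehat\beta(\ell+t)\,dt .
\end{equation}
Densities on groups are restricted to subgroups in the same way, using left Haar measures. Symplectic spaces carry their self-dual measures, which normalises the Liouville measures.

\num{}An almost algebraic group $(G,F,\mathbf G)$ consists of a $k$-group $\mathbf G\subset GL_m$, a locally compact group $G$, and a finite central subgroup $F$ such that $G/F$ is an open subgroup of finite index of $\mathbf G(k)$. Unipotent subgroups lift uniquely to $G$, and $G$ is the semidirect product of a reductive factor and its unipotent radical \cite[\S2.8]{Ma}. For an algebraic action, each geometric orbit contains finitely many $G$-orbits. These are locally closed and homeomorphic to the corresponding homogeneous spaces \cite{BS}.

We write $\sr(X)$ for the largest modulus of an eigenvalue of $X\in\mathfrak{gl}_m$, and $\g_\e=\{X\in\g:\sr(X)\le\e\}$. If $s$ is a semisimple automorphism of $V$, then $V=V(s)\oplus V_s$, where $V(s)$ is the fixed space and $V_s=(1-s)V$. We identify $V(s)^*$ with $V^*(s)$.

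\num{}\label{facts}Let $R$ be a reductive almost algebraic group, and identify $\rr^*$ with $\rr$ by the trace form. We use the following known facts.

(a) Every invariant neighbourhood of $0$ contains some $\rr_\e$ \cite[\S3.3]{Ma}. By homogeneity, each $\rr_a$ is covered by the conjugates of a lattice. It is also contained in $\NN+\Lambda$ for some lattice $\Lambda$ \cite{HC}.

(b) Each fibre of the characteristic polynomial is a finite union of orbits, and their Liouville measures $\mu_\lambda$ are Radon measures on $\rr^*$ \cite{Ra}. By the localisation principle \cite{Be}, every invariant distribution supported in $\rr_a$ is therefore a weak limit of linear combinations of the $\mu_\lambda$, $\lambda\in\rr_a$.

(c) Some compact subset of $R$ contains a conjugate of every compact subgroup of $R$ lying over $\mathbf R^0(k)$. This follows from the Bruhat--Tits fixed point theorem \cite{Ti}.

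(d) Every irreducible unitary representation $\tau$ of $R$ is admissible. Near $0$ we have $\Theta_\tau\circ\exp=\widehat\nu_\tau$, where $\nu_\tau=\sum c_o\mu_o$ is a sum over the nilpotent orbits. We put $\WF(\tau)=\operatorname{supp}\nu_\tau$.

For connected linear groups, (d) is due to Bernstein, Howe and Harish-Chandra \cite{HC}. For their finite central covers see \cite[\S\S2.2 and 4]{Li}. The general case reduces to this one as follows. Let $\mathbf S$ be the simply connected cover of the product of the isotropic simple factors of $\mathbf R^0$. The group $\mathbf S(k)$ is perfect and has no proper subgroup of finite index, so it maps into $R/F$ and inherits a cover $\tilde S$. Let $R'\subset R$ be the inverse image of the product of the centre and the anisotropic factors. Then $R'$ commutes with $\tilde S$ and is compact modulo its centre, and the image of $\tilde S\times R'$ is open of finite index. So $\tau$ restricts to a finite sum of representations $\tau'\otimes\tau''$, with $\tau'$ irreducible and $\tau''$ finite-dimensional.

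(e) There is a lattice $L\subset\rr$ such that $\nu_\tau(\xi+L^\perp)\ge0$ for all $\xi$. Indeed, for a suitable small $L$, the sum of the functions $\vs\circ\xi\circ\log$ over an orbit of a compact subgroup of $R$ in $\rr^*/L^\perp$ is a positive multiple of a character of $\exp L$ (\cite{Ho2}; see \cite[\S17]{HC} for a version valid for all $p$). Thus $\nu_\tau(\xi+L^\perp)$ is a positive multiple of the dimension of an isotypic subspace.

\section{Semisimple neighbourhoods and the exponential map}\label{expo}

\num{}Put $N=4|F|$. For $\e$ small and $X\in\g_\e$, the matrix exponential of $X/N$ is defined and lies in $G/F$, because it is an $n!$-th power, where $n$ is the index of $G/F$. We put $\exp X=e^X=y^N$, where $y\in G$ is any lift of it. As in \cite[\S3.1]{Ma}, this is an equivariant diffeomorphism of $\g_\e$ onto an open and closed subset of $G$. It preserves Haar measures, and $e^{X+Y}=e^Xe^Y$ if $X$ and $Y$ commute. The same $N$ and $\e$ serve for the inverse images in $G$ of all algebraic subgroups and for their metaplectic double covers. These maps commute with the homomorphisms used below.

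\num{}\label{sep}Let $s\in G$ be semisimple. We require further that $\e<|\alpha/\alpha'-1|$ for all distinct $\alpha,\alpha'$ in the set formed by $1$, the eigenvalues of $\Ad s$ and their inverses. For $Y\in\g(s)_\e$, the determinants of $1-(se^Y)^{-1}$ and $1-s^{-1}$ on any subspace of $\g_s$ stable under $s$ and $Y$ then have the same non-zero modulus.

\begin{lem}\label{stab}
Let $P$ be the stabiliser of an affine subspace $A$ of $\g^*$, and let $Y\in\g(s)_\e$. Then $se^Y\in P$ if and only if $s\in P$ and $Y\in\p$.
\end{lem}
\begin{proof}
The group $P$ is the stabiliser of the span of $A\times\{1\}$ in $\g^*\oplus k$. On this space $se^Y$ has disjoint spectra on distinct eigenspaces of $s$. So $s$ is a polynomial in $se^Y$ over $\bar k$, and $Y$ is a polynomial in $e^Y$.
\end{proof}

\begin{lem}\label{trans}
There is a neighbourhood of $0$ in $\g_s$ with the following property. If $Y$ belongs to it, $\p$ is any $s$-stable subalgebra of $\g$, and $\log(e^{-Y}e^{sY})\in\p$, then $Y\in\p$.
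\end{lem}
\begin{proof}
Fix a norm and let $d$ be the distance to $\p$. The analytic map $Y\mapsto\log(e^{-Y}e^{sY})-(s-1)Y$ vanishes to second order at $0$ and preserves $\p$. Comparing its values at $Y$ and at a nearest point of $\p$ gives $d((s-1)Y)\le c|Y|\,d(Y)$. On $\g_s$ the inverse of $s-1$ is a polynomial in $s$, so $d(Y)\le c'd((s-1)Y)$. The constants do not depend on $\p$, and $d(Y)=0$ once $|Y|<1/cc'$.
\end{proof}

\section{The method of descent}

\num{}The map $\Psi:G\times\g(s)_\e\to G$, $\Psi(x,Y)=xse^Yx^{-1}$, is a submersion. If $\Theta$ is an invariant generalised function on $G$, then $\Psi^*\Theta$ is left invariant in $x$, so it has the form $1\otimes\theta_s$. In other words $\theta_s(\beta)=\Theta(\Psi_*(\alpha\otimes\beta))$ for every test density $\alpha$ of total mass $1$. This is Harish-Chandra's descent. For $\Theta=\Theta_\pi$ we write $\theta_{\pi,s}$.

\num{}Let $P$ be the stabiliser of an affine subspace of $\g^*$, let $\rho$ be an admissible unitary representation of $P$, and let $\pi=\Ind_P^G\rho$. For $x\in\XX=G/P$, let $P_x$ be the stabiliser of $x$, let $\rho_x$ be its representation on the fibre, and put $\delta_x(z)=|\det z_{\g/\p_x}|$. For a compact open subgroup $K$,
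\begin{equation}\label{fixed}
\dim\pi^K=\sum_{x\in K\backslash\XX}\dim\rho_x^{K\cap P_x}.
\end{equation}
For a test density $m$ on $G$, the operator $\pi(m)$ has a locally constant kernel. The usual calculation of its diagonal gives, for $C\subset\XX$ compact and open,
\begin{equation}\label{kernel}
\Tr(1_C\,\pi(m))=\int_CT(m;x),\qquad T(m;x)=\Tr\rho_x\big(\delta_x^{-1/2}\,m|_{P_x}\big).
\end{equation}
Here $T(m;\cdot)$ is a density on $\XX$, since the restriction involves a Haar measure on $\g/\p_x$.

The fixed point set $\XX^s$ is a finite union of open $G(s)$-orbits \cite{Ri,BS}. For $x\in\XX^s$ put
\[
j_x(s)=\delta_x(s)^{-1/2}\,\big|\det(1-s^{-1})_{(\g/\p_x)_s}\big|^{-1}.
\]
The next result is a form, uniform in $P$, of the calculation in \cite[\S10.2]{Ma}.

\begin{pro}\label{ind}
If $\pi$ is admissible, then for every test density $\beta$ on $\g(s)_\e$,
\[
\theta_{\pi,s}(\beta)=\int_{\XX^s}j_x(s)\,\theta_{\rho_x,s}\big(\beta|_{\p_x(s)}\big),
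\]
and the integrand has compact support.
\end{pro}
\begin{proof}
Take a lattice $L=L(s)\oplus L_s$, with $L(s)\subset\g(s)$ and $L_s\subset\g_s$, and multiply it by a high power of $p$. Then $K=\exp L$ is a group, $K(s)=\exp L(s)$ fixes $\beta$, and Lemma~\ref{trans} applies to $L_s$. Moreover $(Y,Z)\mapsto e^Ye^Z$ carries $e_{L_s}\otimes e_{L(s)}$ to $e_K$. Hence
\[
m:=\Psi_*(e_K\otimes\beta)=\psi_*(e_{L_s}\otimes\beta),\qquad\text{where }\psi(Y,Z)=e^Yse^Ze^{-Y}.
\]
The density $T(m;\cdot)$ is $K$-invariant. We compute its integral over a $K$-orbit. By Lemma~\ref{stab} this is zero unless the orbit meets $\XX^s$, so consider an orbit $Kx$ with $x\in\XX^s$.

For $Y\in L_s$, the point $e^Yx$ is fixed by $s$ exactly when $e^{-Y}e^{sY}\in P_x$. By Lemmas~\ref{stab} and~\ref{trans}, this means $Y\in\p_x$. It follows that
\[
Kx\cap\XX^s=K(s)x,\qquad\psi^{-1}(P_x)=(L_s\cap\p_x)\times\p_x(s)_\e .
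\]
Normalise the Haar measure of each subspace of $\g$ by giving mass $1$ to its intersection with $L$. Then $Kx$ and $K(s)x$ both have mass $1$. The Jacobian of $\psi$ has constant modulus $|\det(1-s^{-1})_{\g_s}|$, and that of its restriction to $\psi^{-1}(P_x)$ has constant modulus $|\det(1-s^{-1})_{(\p_x)_s}|$. Therefore
\[
\delta_x^{-1/2}\,m|_{P_x}=j_x(s)\,\psi_*\big(e_{L_s\cap\p_x}\otimes\beta|_{\p_x(s)}\big)=j_x(s)\,\Psi_*\big(e_{K\cap P_x}\otimes\beta|_{\p_x(s)}\big).
\]
Applying $\Theta_{\rho_x}$, we see that $\int_{Kx}T(m;\cdot)$ equals the integral over $K(s)x$ of the $K(s)$-invariant integrand of the proposition.

Since $\pi$ is admissible, \eqref{fixed} shows that the vectors in the range of $\pi(m)$ are supported in a fixed compact set. By \eqref{kernel}, only finitely many $K$-orbits contribute. Summing over them proves both assertions.
\end{proof}

\section{Extensions of representations of the Heisenberg group}

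\num{}Let $(E,B)$ be a symplectic space, and let $H$ be the group with Lie algebra $\h=E\oplus k\mathsf z$, where $[e,e']=B(e,e')\mathsf z$. Let $\omega$ be the Heisenberg--Weil representation of $Mp(E)\ltimes H$ with central character $\vs$. For $E=0$ we take $Mp(E)=\{\pm1\}$, acting by the sign. The linear forms
\begin{equation}\label{bxi}
b_\xi(X+e+t\mathsf z)=t+B(\xi,e)+\tfrac12B(X\xi,\xi),\qquad\xi\in E,
\end{equation}
on $\mathfrak{sp}(E)\ltimes\h$ make up the $H$-orbit of $b_0$.

If $\gamma$ is a test density on $H$, then $\omega(\gamma)$ has finite rank. Its range, and that of its adjoint, are fixed pointwise by an open subgroup of $Mp(E)$. Hence $\mathcal T_x(\gamma)=\Tr(\omega(x)\omega(\gamma))$ is locally constant in $x\in Mp(E)$.

Suppose that $1-x$ is invertible on $E$. Then $H$ acts transitively by conjugation on $xH$ modulo the centre. So $\mathcal T_x$ is a nowhere vanishing locally constant function on $H$. Its value at the identity is
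\begin{equation}\label{Phi}
\Phi(x)=\Tr\int_E\omega(e^v)\,\omega(x)\,\omega(e^{-v})\,\alpha(dv)
\end{equation}
for any test density $\alpha$ of mass $1$. Thus $\Phi$ is locally constant, invariant under conjugation and nowhere zero. It is the character of the Weil representation; explicit formulas are in \cite{Th} and \cite[\S5]{Ma}.

\begin{pro}\label{heis}
There is $\e>0$, depending only on $\dim E$, such that for $X\in\mathfrak{sp}(E)_\e$ and every test density $\gamma$ on $\h$,
\[
\Tr\int_\h\omega(e^{X+U})\,\gamma(dU)=\int_E\int_\h\vs\big(b_\xi(X+U)\big)\,\gamma(dU)\,d\xi .
\]
\end{pro}
\begin{proof}
The set of $X$ for which this holds is invariant under $Sp(E)$. By \ref{facts}(a) it suffices to treat $X$ near $0$. Both sides are locally constant in $X$, so we may take $X$ invertible. Both sides define generalised functions on $X+\h$ which are $H$-invariant and transform by $\vs$ under the centre. They are therefore functions, and it suffices to compare them at $U=0$.

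For $Y\in\mathfrak{sp}(E)$, define a generalised function on $E$ by
\[
\Gamma_Y(v)=\int_E\vs\big(B(\xi,v)+\tfrac12B(Y\xi,\xi)\big)\,d\xi .
\]
We must show that $\Phi(x)=\Gamma_X(0)$ for $x=e^X$. Completing the square gives
\[
\Gamma_Y(v-Y\zeta)=\vs\big(-B(\zeta,v)-\tfrac12B(Y\zeta,\zeta)\big)\,\Gamma_Y(v),
\]
and for invertible $Y$ this relation determines $\Gamma_Y$ up to a scalar. Take $Y=2(x-1)(x+1)^{-1}$. Conjugation by $e^\eta$, $\eta\in E$, shows that $v\mapsto\mathcal T_x(e^v)$ satisfies the same relation, with $\zeta=\frac12(1+x^{-1})\eta$. So $\mathcal T_x=c(x)\Gamma_Y$ on $E$.

Test this against $e_\Lambda$, for a fixed lattice $\Lambda\subset E$. For $x$ near $1$ we have $\mathcal T_x(e_\Lambda)=\mathcal T_1(e_\Lambda)$ and $\Gamma_Y(e_\Lambda)=\Gamma_0(e_\Lambda)$. These two numbers are equal and non-zero, by Kirillov's formula for $H$. Hence $c(x)=1$ and $\Phi(x)=\Gamma_Y(0)$.

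Finally $Y=2\tanh(X/2)=u^2X$, where $u$ is an even power series in $X$ with constant term $1$. Thus $B(Y\xi,\xi)=B(Xu\xi,u\xi)$ and $|\det u|=1$, which gives $\Gamma_Y(0)=\Gamma_X(0)$.
\end{proof}

\num{}The following uniformity statement is essentially that of \cite[\S5.6.4]{Ma}.

\begin{lem}\label{const}
Given an integer $n$ and a finite set $\mathcal E\subset\bar k^\times\setminus\{1\}$, there is $\e>0$ with the following property. If $\dim E\le n$, if $x\in Mp(E)$ is semisimple with eigenvalues in $\mathcal E$, and if $X\in\mathfrak{sp}(E)_\e$ commutes with $x$, then $\Phi(xe^X)=\Phi(x)$.
\end{lem}
\begin{proof}
For a fixed $x$, the equality holds on an invariant neighbourhood of $0$ in the Lie algebra of the reductive centraliser of $x$, and \ref{facts}(a) applies. There are only finitely many pairs $(E,x)$ up to isomorphism \cite{BS}.
\end{proof}

\partie{The character formula}

\section{A partition of $\g^*$ and the construction of $\widehat G$}\label{cells}

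\num{}We use Duflo's recursion \cite{Du} with a canonical choice of abelian ideals. Let $f\in\g^*$, $H_0=G$ and $\ia_0=0$. Suppose that $\ia_i$ is an $H_i$-stable ideal contained in the unipotent radical ${}^u\h_i$, and that $H_i$ fixes $f|_{\ia_i}$. Put $\q_i=\ia_i\cap\ker f$ and $\n_i={}^u\h_i/\q_i$. Define $\ia_{i+1}\supset\ia_i$ by
\[
\ia_{i+1}/\q_i=\text{centre of }\n_i\;+\;\text{centre of }[\n_i,\n_i].
\]
This is an abelian characteristic ideal of $\n_i$. Let $H_{i+1}$ be the stabiliser of $f|_{\ia_{i+1}}$ in $H_i$; it contains $\exp\ia_{i+1}$.

The process becomes stationary. Call its final terms $P,\z,\q$, and let $W$ be the unipotent radical of $P$. We call $A=f+\z^\perp$ the \emph{cell} of $f$.

\begin{lem}\label{cell}
i) The cells form a $G$-invariant partition of $\g^*$, and $P$ is the stabiliser of $A$.

ii) Either $\w=\q$, or $\w/\q$ is a Heisenberg algebra with centre $\z/\q$.

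iii) We have $\exp(\z).f=f+\p^\perp$.

iv) The map $G\times_PA\to G.A$ is a homeomorphism.
\end{lem}
\begin{proof}
The construction is equivariant, and $\ia_{i+1}$ depends only on $f|_{\ia_i}$. This gives i).

At the final stage, the centre of $\n=\w/\q$ is $\z/\q$. It has dimension at most $1$ and contains the centre of $[\n,\n]$. If $\n$ had class $c\ge3$, the $(c-1)$-th term of its lower central series would be central in $[\n,\n]$ but not in $\n$. This proves ii).

By induction on $i$, we have $\p=\{X:f([X,\z])=0\}$. So $\exp(\z).f$ lies in $f+\p^\perp$ and has the same dimension. Orbits of unipotent groups are Zariski closed, and their rational points form a single orbit. This proves iii).

The map in iv) is a continuous bijection by i). Suppose that $x_jf_j\to f$, with $f_j\in A$. Restricting to $\ia_1$, we see that $x_j\to1$ in $G/H_1$. So we may write $x_j=y_jh_j$, with $y_j\to1$ and $h_j\in H_1$. Then $h_jf_j\to f$, and we repeat the argument with $\ia_2$, and so on. Hence $x_j\to1$ in $G/P$.
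\end{proof}

\num{}Choose a reductive factor $R$ of $P$. Since $R$ is reductive, it fixes some $g\in A$ which vanishes on $\rr$. Identify $E=\w/\z$ with the kernel of $g$ in $\w/\q$, equipped with the form $g([\cdot,\cdot])$. Let $\tilde R$ be the pull-back of $Mp(E)$ to $R$. Then $\omega$ pulls back to $\tilde R\ltimes W$, and the forms $b_\xi$ pull back to $\p$, with $b_0=g|_\p$.

Apply Mackey's theorem successively to the abelian normal subgroups $\exp\ia_{i+1}/\exp\q_i$, and then the Stone--von Neumann theorem. This shows that every element of $\widehat G$ is of the form
\[
\pi_{g,\tau}=\Ind_P^G\rho,\qquad\rho=\tau\otimes\omega ,
\]
for a unique $G$-orbit of cells and a unique genuine irreducible unitary representation $\tau$ of $\tilde R$. All these representations are irreducible. The representation $\rho$ is admissible, because $\tau$ and $\omega|_W$ are.

Identify $\rr^*$ with $(\p/\w)^*$. For an invariant set $\Omega\subset\rr^*$ put
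\[
A_\Omega=\{f\in\g^*:f|_\p=b_\xi+\lambda\ \text{ for some }\xi\in E,\ \lambda\in\Omega\},\qquad\OO_{g,\Omega}=G.A_\Omega .
\]
Then $A_{\rr^*}=A$, and $\Sigma_g=G.A$ is fibred over $G/P$. By Lemma~\ref{cell}, $\OO_{g,\lambda}:=\OO_{g,R.\lambda}$ is a single orbit.

In Duflo's terminology, $g$ is of unipotent type and $\p$ is of strongly unipotent type. The objects above are his, once his cover of $R$, built on $\g/\g(g)$, is exchanged for ours by the twist recalled in \cite[\S7.3]{Ma}. None of our proofs uses this identification.

\num{}\label{transfer}Let $s\in R$ be semisimple, with lift $\tilde s\in\tilde R$. Its image in $Mp(E)$ comes from a unique pair $(1,s')\in Mp(E(s))\times Mp(E_s)$. Put
\[
\kappa(\tilde s)=\Phi(s')\,\big|\det s_{\g/\p}\big|^{-1/2}\,\big|\det(1-s^{-1})_{(\g/\p)_s}\big|^{-1}.
\]
This number is non-zero, is invariant under conjugation, and changes sign with the lift. Consequently the centraliser of $\tilde s$ is the full inverse image of $R(s)$.

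For an $R(s)$-invariant distribution $D$ on $\rr(s)^*$ and $h\in C_c^\infty(\g(s)^*)$, put
\begin{equation}\label{I}
I_s(D)(h)=\int_{G(s)/P(s)}D\Big(\lambda\mapsto\int_{E(s)}\int_{\p(s)^\perp}h\big(y.(b_\xi+\lambda+t)\big)\,dt\,d\xi\Big)\,d\dot y
\end{equation}
whenever the outer integral converges. Here $b_\xi+\lambda$ is extended in any way to $\g(s)$, and $dt$ and $d\dot y$ come from dual Haar measures. The integrand is a locally constant density on $G(s)/P(s)$.

\begin{lem}\label{liou}
For $\lambda\in\rr(s)^*$, $I_s(\mu_\lambda)$ is the Liouville measure of a $G(s)$-orbit in $\OO_{g,\lambda}\cap\g(s)^*$.
\end{lem}
\begin{proof}
Let $f\in\g(s)^*$ extend $b_0+\lambda$. Taking fixed points in the pairing between $\g/\p$ and $\z$ shows that Lemma~\ref{cell}\,iii) holds for $G(s)$, $P(s)$ and $\z(s)$. So $I_s(\mu_\lambda)$ is an invariant measure on $G(s).f$. In the tangent space at $f$, the subspace $\p(s)^\perp$ is isotropic and in duality with $\g(s)/\p(s)$. The reduced space is the orthogonal sum of $E(s)$ and the tangent space of $R(s).\lambda$. The self-dual measure is therefore the product appearing in \eqref{I}.
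\end{proof}

\section{Characters of reductive groups}

In this section $R$ is any reductive almost algebraic group, and $\tau$ is an irreducible unitary representation of $R$. Two test functions on $\rr^*$ are \emph{equivalent} if no invariant distribution distinguishes them.

\num{}The argument for the following lemma is Howe's \cite{Ho1,HC}. What we need from it is that the coefficients are positive.

\begin{lem}\label{howe}
There are a lattice $\Lambda\subset\rr^*$, with associated norm $|\cdot|$, and a constant $c$ with the following property. Call a coset \emph{reduced} if it has the form $\xi+\Lambda$ with $|\xi|\le c\max(1,\sr(\xi))$. Then the characteristic function of any coset of $\Lambda$ is equivalent to a linear combination, with positive coefficients, of characteristic functions of reduced cosets.
\end{lem}
\begin{proof}
Choose $\Lambda$ stable under a special parahoric subgroup and graded by the weights of a maximal split torus in good position, for instance a Moy--Prasad lattice. By the Iwasawa decomposition, every parabolic $k$-subalgebra is then defined by a cocharacter for which $\Lambda$ is graded.

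Let $e$ be nilpotent with $|e|=1$, and let $\n$ be the nilradical of its Jacobson--Morozov parabolic. Then $e\in\n\subset[\rr,e]$. A suitable value $\gamma$ of such a cocharacter lies in $R/F$ and satisfies
\[
|\gamma e|<1,\qquad\Lambda\subset\gamma\Lambda+\n,\qquad\n\subset[\rr,\gamma e].
\]
So there is a lattice $L$ such that $\Lambda_1=\gamma\Lambda+[L,\gamma e]$ contains $\Lambda$.

Let $\xi=te'$, with $e'$ close to $e$ and $|t|$ large. For $Y\in L$, the element $\exp(Y/t)$ preserves $\gamma\Lambda$ and sends $\gamma\xi$ to $\gamma\xi+[Y,\gamma e]$ modulo $\gamma\Lambda$. Thus every coset of $\gamma\Lambda$ in $\gamma\xi+\Lambda_1$ is conjugate to $\xi+\Lambda$. Hence $1_{\xi+\Lambda}$ is equivalent to $[\Lambda_1:\gamma\Lambda]^{-1}1_{\gamma\xi+\Lambda_1}$. The set $\gamma\xi+\Lambda_1$ is a finite union of cosets of $\Lambda$ of norm less than $|\xi|$.

The unit sphere is compact and $\sr$ vanishes exactly on $\NN$. So, for $c$ large, this step applies whenever $|\xi|>c\max(1,\sr(\xi))$. We conclude by induction on $|\xi|$.
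\end{proof}

The lemma also holds for every multiple of $\Lambda$, with another constant. If $\xi+\Lambda$ is reduced and $\sr(\xi)$ is large, then $\sr$ is constant on $\xi+\Lambda$. Indeed the $j$-th coefficient of the characteristic polynomial varies on this coset by $O(|\xi|^{j-1})$. So, for all large $a$:
\begin{equation}\label{split}
\text{finitely many reduced cosets lie in $\rr_a$, and the others are disjoint from it.}
\end{equation}

\begin{pro}\label{spec}
There is a lattice $\Lambda_\tau\subset\rr^*$ with the following property. If $\mathsf b$ is a coset of a lattice containing a conjugate of $\Lambda_\tau$, then $\nu_\tau(\mathsf b)\ge0$, and $\nu_\tau(\mathsf b)>0$ exactly when $\mathsf b$ meets $\WF(\tau)$.
\end{pro}
\begin{proof}
By invariance and additivity it is enough to treat the cosets of $\Lambda_\tau$. By \eqref{split}, only finitely many reduced cosets $\mathsf b_1,\dots,\mathsf b_l$ meet $\WF(\tau)$. Among the orbits $o$ with $c_o\ne0$ that meet $\mathsf b_i$, choose one of largest dimension, $o_i$. A point of $o_i\cap\mathsf b_i$ is in the closure of no other orbit with $c_o\ne0$. It therefore has a compact open neighbourhood $\mathsf b_i'\subset\mathsf b_i$ meeting no other such orbit.

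Let $t\in k^\times$ be a sufficiently divisible power, so that it preserves each nilpotent orbit. Take $|t|$ so large that $t\Lambda$ and the sets $t\mathsf b_i'$ are unions of cosets of the lattice $L^\perp$ of \ref{facts}(e). Then $\nu_\tau\ge0$ on all cosets of $t\Lambda$, and
\[
\nu_\tau(t\mathsf b_i)\ge\nu_\tau(t\mathsf b_i')=c_{o_i}\mu_{o_i}(t\mathsf b_i')>0,
\]
the last number being non-negative and non-zero.

Now let $\mathsf b$ be a coset of $\Lambda$ meeting an orbit $o\subset\WF(\tau)$. Since $\mu_o(\mathsf b)>0$, one of the $\mathsf b_i$ occurs in the positive combination given by Lemma~\ref{howe}. Dilation preserves equivalence, so $\nu_\tau(t\mathsf b)>0$. We take $\Lambda_\tau=t\Lambda$.
\end{proof}

\num{}For connected linear groups the next statement belongs to the theory of Harish-Chandra \cite{HC} and to Waldspurger's theory of quasi-characters \cite{Wa}. We need it for disconnected covers, so we give a proof.

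\begin{pro}\label{finite}
Let $s\in R$ be semisimple, and let $\e$ be as in Section~\ref{expo}. On $\rr(s)_\e$, $\theta_{\tau,s}$ is the Fourier transform of a finite linear combination of Liouville measures of $R(s)$-orbits.
\end{pro}
\begin{proof}
We use wave front sets of generalised functions \cite{He}. In a chart, $(x,\xi)$ is outside the wave front set of $\theta$ if there is a neighbourhood of $x$ such that, for every test density $\beta$ supported in it, $\theta(\vs(-t\xi')\beta)=0$ for $|t|$ large, uniformly for $\xi'$ in a fixed neighbourhood of $\xi$. For a submersion $u$, the wave front set of $u^*\theta$ lies in the pull-back of that of $\theta$ \cite[Theorem 2.8]{He}.

First, the wave front set of $\Theta_\tau$ lies in $R\times\NN$. Let $z\in R$ and $\xi\notin\NN$, and choose a lattice $L$ such that $\xi+L^\perp$ misses $\NN$. For $\xi'\in\xi+L^\perp$ and $|t|$ large, $\chi=\vs(t\xi'\circ\log)$ is a character of $\exp(t^{-1}L)$. Its multiplicity in $\tau$ is $\nu_\tau(t\xi+tL^\perp)=0$. Let $\beta$ be supported close enough to $0$, and carry $\vs(-t\xi')\beta$ to $R$ by $X\mapsto ze^X$. For $|t|$ large, this density transforms by $\chi^{-1}$ under right translation by $\exp(t^{-1}L)$. So $\tau$ annihilates it.

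Put $\m=\rr(s)$. Since $\Psi^*\Theta_\tau=1\otimes\theta_{\tau,s}$, a covector at $Y$ in the wave front set of $\theta_{\tau,s}$ has the form $\eta\circ\frac{1-e^{-\ad Y}}{\ad Y}$, where $\eta\in\NN$ is fixed by $se^Y$. By Lemma~\ref{stab}, $\eta$ is fixed by $s$ and killed by $Y$. So this covector is $\eta$ itself, a nilpotent element of $\m^*$.

Extend $\theta_{\tau,s}$ by zero to $\m$ and write it as $\widehat D$. Apply Lemma~\ref{howe} to $R(s)$, taking $\Lambda$ so small that the conjugates of $\Lambda^\perp$ cover $\m_\e$. We have $D(\xi+\Lambda)=\widehat D(\vs(-\xi)e_{\Lambda^\perp})$. By the preceding paragraph and compactness, this vanishes when $|\xi|$ is large and $|\xi|\le c\sr(\xi)$. So, for $a$ large, $D$ vanishes on all reduced cosets outside $\m_a$.

By Lemma~\ref{howe} and \eqref{split}, $D$ agrees with $1_{\m_a}D$ on the space $C_c(\m^*/\Lambda)$. Moreover, the invariant distributions supported in $\m_a$ restrict to a finite-dimensional space of linear forms on $C_c(\m^*/\Lambda)$. By \ref{facts}(b), $D$ therefore agrees there with a finite combination of the $\mu_\lambda$. The Fourier transforms agree on $\Lambda^\perp$, hence on $\m_\e$.
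\end{proof}

\section{The character formula near semisimple elements}

\num{}Fix a semisimple $s\in G$. Choose $\e$ as in Section~\ref{expo}, as in Proposition~\ref{heis} for all $E$ with $\dim E\le\dim\g$, and as in Lemma~\ref{const} for $n=\dim\g$ and the eigenvalues of $\Ad s$ other than $1$. This choice depends only on $G$ and the conjugacy class of $s$.

Let $g,P,R,E,\tau,\rho$ be as in Section~\ref{cells}. The space $E$ is a subquotient of $\g$. So the eigenvalues on $E$ of an element of $\rr_\e$ have modulus at most $\e$, and those of a conjugate of $s$ lying in $R$ are eigenvalues of $\Ad s$. Note also that $\p_\e=\rr_\e+\w$.

\begin{pro}\label{rho}
Suppose that $s\in R$, and let $\beta$ be a test density on $\p(s)_\e$. Let $D$ be a distribution on $\rr(s)^*$ such that $\widehat D=\theta_{\tau,\tilde s}$ near the projection of the support of $\beta$. Then
\[
\theta_{\rho,s}(\beta)=\Phi(s')\int_{E(s)}D\big(\lambda\mapsto\widehat\beta(b_\xi+\lambda)\big)\,d\xi .
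\]
\end{pro}
\begin{proof}
Both sides are compatible with passing to the quotient by $\exp\q$. If $\w=\q$ there is nothing more to prove, so assume that $W$ is the Heisenberg group of $E$. We may take $\beta=\beta_1\otimes\beta_2$ on $\rr(s)_\e\times\w(s)$. Write $\omega=\omega_1\otimes\omega_2$ according to $E=E(s)\oplus E_s$. For $X\in\rr(s)_\e$ and $U\in\w(s)$,
\[
\rho(se^{X+U})=\tau(\tilde se^X)\otimes\omega_1(e^{X+U})\otimes\omega_2(s'e^X).
\]
To compute the descent, we average by conjugation in three steps. We first use a compact open subgroup of $W(s)$ which fixes $\beta$. We next use the elements $e^v$, for $v$ in a lattice of $E_s$. We finally use a compact open subgroup $K_R$ of $R$. Together these define a test density of mass $1$ on $P$.

After the first two steps the operator is $\int\tau(\tilde se^X)\otimes J_1(X)\otimes J_2(X)\,\beta_1(dX)$. Here $J_1(X)=\int\omega_1(e^{X+U})\,\beta_2(dU)$, and $J_2(X)$ is the operator in \eqref{Phi} for $x=s'e^X$. These operators have finite rank and are locally constant in $X$. For $K_R$ small, the finitely many values of $J_1\otimes J_2$ on the support of $\beta_1$ commute with $K_R$. The last step then acts only on the first factor, and
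\[
\theta_{\rho,s}(\beta)=\theta_{\tau,\tilde s}\big(\Tr J_1\cdot\Tr J_2\cdot\beta_1\big).
\]
By Lemma~\ref{const}, $\Tr J_2(X)=\Phi(s')$. By Proposition~\ref{heis}, $\Tr J_1(X)=\int_{E(s)}\vs(b_\xi(X))\,\widehat\beta_2(b_\xi|_{\w(s)})\,d\xi$, where the integrand has compact support. Substituting gives the formula.
\end{proof}

\num{}Let $x_1P,\dots,x_lP$ represent the $G(s)$-orbits in $(G/P)^s$. Every semisimple element of $P$ is conjugate in $P$ to an element of $R$, so we may assume that $s_i=x_i^{-1}sx_i\in R$. Choose lifts $\tilde s_i$.

\begin{tho}\label{char}
Suppose that $\pi=\pi_{g,\tau}$ is admissible. For each $i$, let $D_i$ be any invariant distribution on $\rr(s_i)^*$ with $\widehat D_i=\theta_{\tau,\tilde s_i}$ on $\rr(s_i)_\e$. Then, for every test density $\beta$ on $\g(s)_\e$,
\begin{equation}\label{main}
\theta_{\pi,s}(\beta)=\sum_{i=1}^l\kappa(\tilde s_i)\,I_{s_i}(D_i)\big(\widehat\beta\circ x_i\big),
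\end{equation}
and the integrands in \eqref{I} have compact support. If $(G/P)^s$ is empty, then $\theta_{\pi,s}=0$.
\end{tho}
\begin{proof}
Apply Proposition~\ref{ind}. At the point $x_iyP$, with $y\in G(s_i)$, transport the integrand by $(x_iy)^{-1}$. Proposition~\ref{rho} and \eqref{res} then identify it with $\kappa(\tilde s_i)$ times the integrand of \eqref{I}.
\end{proof}

This proves Theorem~\ref{B}\,i). By Proposition~\ref{finite} and \S\ref{transfer}, we may take each $D_i$ to be a finite combination of measures $\mu_\lambda$. Over a compact part of $G(s_i)/P(s_i)$, each integral $I_{s_i}(\mu_\lambda)$ converges, because $\mu_\lambda$ is a Radon measure. Lemma~\ref{liou} now gives Theorem~\ref{B}\,ii).

\section{Admissibility}

\num{}Fix a lattice $L_0\subset\g_\e$, small enough that the sets $K_n=\exp L_n$, with $L_n=p^nL_0$, are groups. For $x\in G$ put $L_{n,x}=\p\cap x^{-1}L_n$, and let $\bar L_{n,x}$ be its projection to $\rr$. By Lemma~\ref{stab}, $P\cap x^{-1}K_nx=\exp L_{n,x}$.

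\begin{lem}\label{unif}
There is a lattice $L_R\subset\rr$ such that, for all $n$ and $x$, $\bar L_{n,x}$ is contained in an $R$-conjugate of $p^nL_R$.
\end{lem}
\begin{proof}
The set $\exp\bar L_{0,x}$ is a compact subgroup of $R$. By \ref{facts}(c), it is conjugate into a fixed compact subset of $\exp\rr_\e$, whose logarithm is bounded. Finally $\bar L_{n,x}=p^n\bar L_{0,x}$.
\end{proof}

For a closed invariant set $\Omega\subset\rr^*$, let $\XX_n(\Omega)$ be the image of $\OO_{g,\Omega}\cap L_n^\perp$ in $G/P$. This set is stable under $K_n$. The restriction map $x^{-1}L_n^\perp\to L_{n,x}^\perp$ is surjective, so
\begin{equation}\label{meet}
xP\in\XX_n(\Omega)\iff b_\xi+\lambda\in L_{n,x}^\perp\ \text{ for some }\xi\in E,\ \lambda\in\Omega .
\end{equation}

\begin{lem}\label{closed}
The set $\OO_{g,\Omega}$ is closed if and only if $\XX_n(\Omega)$ is compact for all large $n$.
\end{lem}
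\begin{proof}
The projection $\Sigma_g\to G/P$ is continuous by Lemma~\ref{cell}\,iv). This gives one direction. Conversely, if $\XX_n(\Omega)$ is compact, then $\OO_{g,\Omega}\cap L_n^\perp$ is a finite union of compact sets $K_n.(xA_\Omega\cap L_n^\perp)$. The lattices $L_n^\perp$ exhaust $\g^*$.
\end{proof}

\num{Proof of Theorem~\ref{A}.}By Lemma~\ref{unif}, if $n$ is large enough then two things hold for every $x\in G$. The lattice $\bar L_{n,x}$ lies in the domain of the local character expansion of $\tau$, and $\bar L_{n,x}^\perp$ contains a conjugate of $\Lambda_\tau$. Proposition~\ref{rho}, with $s=1$ and $D=\nu_\tau$, gives
\[
\dim\rho^{P\cap x^{-1}K_nx}=\int_E\nu_\tau\big(\{\lambda\in\rr^*:b_\xi+\lambda\in L_{n,x}^\perp\}\big)\,d\xi .
\]
The set in braces is locally constant in $\xi$, and it is either empty or a coset of $\bar L_{n,x}^\perp$. By Proposition~\ref{spec} and \eqref{meet}, the integral is non-zero exactly when $xP\in\XX_n(\WF(\tau))$.

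By \eqref{fixed}, $\pi_{g,\tau}^{K_n}$ is thus finite-dimensional exactly when $\XX_n(\WF(\tau))$ is a finite union of $K_n$-orbits, that is, compact. Lemma~\ref{closed} concludes the proof.\qed

\num{Proof of Theorem~\ref{B}\,iii).}The finitely many $\lambda$ which occur lie in $\Omega=\rr_a$ for some $a$. By \ref{facts}(a) there is a lattice $\Lambda$ such that $\Omega\subset\NN+r\Lambda$ for every $r\in R$. For large $n$, each $\bar L_{n,x}^\perp$ contains a conjugate of $\Lambda$. By \eqref{meet}, $\XX_n(\Omega)=\XX_n(\NN)$, and this set is compact by hypothesis. So each $o_j$ meets the support of $\widehat\beta$ only over a compact subset of $G/P$.\qed

\begin{cor}\label{solv}
Suppose that $R/F$ is abelian. Then $\pi=\pi_{g,\tau}$ is admissible if and only if $G.g$ is closed. There is $\lambda_\tau\in\rr^*$ such that $\tau(e^X)=\vs(\lambda_\tau(X))\,\mathrm{Id}$ for $X\in\rr_\e$. If $\pi$ is admissible, then on $\g(s)_\e$,
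\[
\theta_{\pi,s}(\beta)=\int_{\OO_{g,\lambda_\tau}\cap\,\g(s)^*}\widehat\beta\,\phi\,d\mu ,
\]
where $\mu$ is the Liouville measure and $\phi=\kappa(\tilde s_i)\Tr\tau(\tilde s_i)$ on the part lying over $G(s)x_iP$.
\end{cor}
\begin{proof}
Here $\NN=\{0\}$, and $\exp$ is a homomorphism from the lattice $\rr_\e$ to the centre of $\tilde R$. Schur's lemma gives $\lambda_\tau$, and we may take $D_i=\Tr\tau(\tilde s_i)\,\delta_{\lambda_\tau}$. The $s_i$-fixed points of $A_{\{\lambda_\tau\}}$ are the forms $b_\xi+\lambda_\tau+t$ with $\xi$ and $t$ fixed by $s_i$. So the orbits given by Lemma~\ref{liou} make up $\OO_{g,\lambda_\tau}\cap\g(s)^*$.
\end{proof}

For $p\ne2$ and $G$ almost connected solvable, this is the formula of \cite[\S8.4]{Ma}. The two descriptions of $\phi$ are related by \cite[\S8.2]{Ma}.

\partie{The Plancherel measure}

\section{Disintegration of Lebesgue measure and inversion formula}

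\num{}Fix a left Haar measure $dx$ on $G$, the corresponding measure $dX$ on $\g$, and the dual measure $df$ on $\g^*$. A Haar measure on $\rr$ gives a dual measure $d\lambda$, and hence the $G$-invariant measure $I_1(d\lambda)$ on $\Sigma_g$. Its conditional measures on the cells are Haar measures. If $\Delta$ is trivial on $P$, we regard it as a function on $G/P$ and on $\Sigma_g$, and we put $\eta_g=\Delta\cdot I_1(d\lambda)$.

The unipotent radical of an algebraic Lie algebra is the kernel of its trace form. So the cell of $f$ is obtained by linear algebra and depends on $f$ in a Borel way. The orbits of $G$ in the affine Grassmannians of $\g^*$ are locally closed, so the set of orbits of cells has a Borel cross-section. Let $\sigma$ be the image on it of a probability measure equivalent to $df$. We label its points by the forms $g$. The next result is in the spirit of \cite[Lemme 5.1.7]{DR}.

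\begin{pro}\label{disint}
For $\sigma$-almost every $g$, $\Delta$ is trivial on $P$, and the Haar measure of $\rr$ can be normalised so that $df=\int\eta_g\,d\sigma(g)$.
\end{pro}
\begin{proof}
Disintegrate $df=\int\eta^g\,d\sigma(g)$. For almost every $g$, $\eta^g$ is a non-zero Radon measure on $\g^*$ carried by $\Sigma_g$. We have $x_*df=\Delta(x)^{-1}df$. By uniqueness of the disintegration, applied to a countable dense subgroup of $G$, almost every $\eta^g$ satisfies the same relation for all $x$.

Since $\ia_{i+1}$ depends only on $f|_{\ia_i}$, repeated use of Fubini's theorem shows that the conditional measures of $df$ on the cells are Haar measures. The same is then true of almost every $\eta^g$. The measure class it induces on $G/P$ is quasi-invariant, so $\eta^g=u\cdot I_1(d\lambda)$ for a positive Borel function $u$ on $G/P$. Relative invariance says that $u(yx)=\Delta(y)u(x)$ almost everywhere. Thus $u$ is a constant multiple of $\Delta$, which forces $\Delta|_P=1$. The constant is absorbed in $d\lambda$.
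\end{proof}

Let $dr$ be the resulting Haar measure on $R$. The measure $d_g\tau$ is normalised by $h(1)=\int\Tr\tau(h)\,d_g\tau$, for every $h\in C_c^\infty(\tilde R)$ which is odd under the kernel of $\tilde R\to R$. Here $\tau(h)=\int_Rh(r)\tau(r)\,dr$.

\num{Proof of Theorem~\ref{C}.}Put $m=\varphi\,dx$. Let $\mathsf f\in C_c^\infty(\g^*)$ be the Fourier transform of $1_{\g_\e}(\varphi\circ\exp)\,dX$, so that $\varphi(1)=\int\mathsf f\,df$. Let $T_\tau(m;x)$ be the density \eqref{kernel} for $\pi_{g,\tau}$. At the base point it equals $\Tr\tau(h)$, where
\[
h(r)=|\det r_{\g/\p}|^{-1/2}\,\Tr\Big(\omega(r)\int_W\varphi(rw)\,\omega(w)\,dw\Big).
\]
This is an odd test function on $\tilde R$. By Kirillov's formula for $\omega|_W$, by \eqref{res}, and because $\w\subset\g_\e$,
\[
\int T_\tau(m;P)\,d_g\tau=h(1)=\int_E\int_{\rr^*}\int_{\p^\perp}\mathsf f(b_\xi+\lambda+t)\,dt\,d\lambda\,d\xi .
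\]
By transport of structure, the same identity holds at $xP$ with $\mathsf f\circ x$ in place of $\mathsf f$.

Suppose first that $m=m_1*m_1^*$. Then $\pi_{g,\tau}(m)\ge0$, so $T_\tau(m;\cdot)\ge0$ by \eqref{kernel}. Summing \eqref{kernel} over a partition of $G/P$ into compact open sets on which $\Delta$ is constant gives
\[
\int_{G/P}\Delta(x)\,T_\tau(m;x)=\|\Delta^{1/2}\pi_{g,\tau}(m_1)\|_{HS}^2\in[0,\infty].
\]
For almost every $g$, the function $\mathsf f$ is $\eta_g$-integrable. Tonelli's theorem then gives
\[
\int\|\Delta^{1/2}\pi_{g,\tau}(m_1)\|_{HS}^2\,d_g\tau=\eta_g(\mathsf f).
\]
Integrating against $\sigma$, we obtain $\int\mathsf f\,df=\varphi(1)$ by Proposition~\ref{disint}. In particular the Hilbert--Schmidt norms are finite almost everywhere.

A general $m$ equals $m*e_K$ for a small compact open subgroup $K$. The operator in the theorem is then $\big(\Delta^{1/2}\pi_{g,\tau}(m)\big)\big(\Delta^{1/2}\pi_{g,\tau}(e_K)\big)^*$, a product of two Hilbert--Schmidt operators. The formula follows by polarisation.\qed

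\medskip
If $G$ is unimodular, then $\Delta=1$ and almost every $\pi_{g,\tau}$ is admissible. The formula becomes $\varphi(1)=\iint\Theta_{g,\tau}(\varphi\,dx)\,d_g\tau\,d\sigma(g)$. This is the form in which it is stated in \cite{Ma} for solvable groups.

\section{Example}\label{example}

We show that $\WF(\tau)$ cannot be replaced by $\{0\}$ in Theorem~\ref{A}.

\num{The group.}Let $V=k^2$, with symplectic form $\langle\,,\rangle$. Let $\mathcal V=V_1\oplus V_2\oplus V_3$ be the sum of three copies of $V$, with the symplectic form
\[
B(v,v')=\langle v_2,v_2'\rangle-\langle v_1,v_3'\rangle-\langle v_3,v_1'\rangle .
\]
The map $\mathsf n(v_1,v_2,v_3)=(v_2,v_3,0)$ belongs to $\mathfrak{sp}(\mathcal V)$. Let $U$ be the unipotent group with Lie algebra $k\mathsf n\ltimes(\mathcal V\oplus k\mathsf z)$, the second factor being the Heisenberg algebra. Put
\[
G=(SL_2(k)\times k^\times)\ltimes U .
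\]
Here $SL_2$ acts diagonally on $\mathcal V$ and fixes $\mathsf n$ and $\mathsf z$. An element $a\in k^\times$ acts on $\mathsf n,V_1,V_2,V_3,\mathsf z$ by $a^{-2},a^{-1},a,a^3,a^2$ respectively.

Take $g=\mathsf z^*+\mathsf n^*$. The construction of Section~\ref{cells} gives
\[
\ia_1=V_1+k\mathsf z,\quad\z=\ia_1+k\mathsf n,\quad\w=\z+V_2,\quad E=V_2,\quad R=SL_2(k)\times\{\pm1\}.
\]
So $\tilde R\simeq Mp(V)\times\{\pm1\}$.

\num{Coadjoint orbits.}For $f\in\g^*$, define $\xi\in\mathcal V$ by $f|_{\mathcal V}=B(\xi,\cdot)$. Put $d(f)=f(\mathsf z)f(\mathsf n)-\langle\xi_3,\xi_2\rangle$. If $f(\mathsf z)\ne0$, define $\lambda(f)\in\mathfrak{sl}_2^*$ by
\[
f(\mathsf z)\,\lambda(f)(X)=f(\mathsf z)f(X)-\tfrac12\langle X\xi_2,\xi_2\rangle+\langle X\xi_1,\xi_3\rangle .
\]
By \eqref{bxi}, $\lambda(f)$ and $d(f)/f(\mathsf z)$ are the restrictions to $\mathfrak{sl}_2$ and to $\mathsf n$ of any conjugate of $f$, under the Heisenberg group, that vanishes on $\mathcal V$. It follows that
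\[
\OO_{g,\Omega}=\{f:f(\mathsf z)\in k^{\times2},\ d(f)=1,\ \lambda(f)\in\Omega\}.
\]
The non-zero nilpotent orbits of $SL_2(k)$ are
\[
\NN_c=\{X\mapsto\tfrac c2\langle Xv,v\rangle:v\ne0\},\qquad c\in k^\times/k^{\times2}.
\]

Let $\Omega\subset\NN$ be closed and invariant. Suppose that $f_j\in\OO_{g,\Omega}$ converges to a point $f\notin\OO_{g,\Omega}$. Then $f(\mathsf z)=0$, and so $\langle\xi_3,\xi_2\rangle=-1$ at $f$. Take $X_0=\langle\xi_3,\cdot\rangle\,\xi_3\in\mathfrak{sl}_2$. Then $f_j(\mathsf z)\lambda(f_j)(X_0)\to-\frac12$. On $\NN_c$, the values at $X_0$ are $\frac c2$ times a square. Hence $\NN_{-1}\subset\Omega$.

Conversely, take $f_j$ zero on $\mathfrak{sl}_2$, on $\mathsf n$ and on the Lie algebra of $k^\times$. Fix $\xi$ with $\xi_1=0$ and $\langle\xi_3,\xi_2\rangle=-1$, and let $f_j(\mathsf z)=\varpi^{2j}$. These forms lie in $\OO_{g,\NN_{-1}}$ and converge to a point outside $\Sigma_g$. Thus $\OO_{g,\Omega}$ is closed if and only if $\NN_{-1}\not\subset\Omega$.

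\num{Admissibility.}In particular $G.g$ is closed. By Theorem~\ref{A}, however,
\[
\pi_{g,\tau}\text{ is admissible}\iff\NN_{-1}\not\subset\WF(\tau).
\]
Both cases occur. By Proposition~\ref{heis}, the local expansion of the Weil representation of $Mp(V)$ attached to $c\langle\,,\rangle$ involves only the orbit $\NN_c$. In each of its two irreducible components, the coefficients of the non-zero orbits are non-negative by \ref{facts}(e). For $c\notin-k^{\times2}$, both components therefore give admissible representations of $G$. For $c=-1$, at least one of them gives a representation which is not admissible.

\end{document}
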